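\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forb}{\operatorname{forb}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\F}{\mathcal F}

\title{On the Upper Bound for Minimum Saturated Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be a family, finite or infinite, of $0/1$-matrices with $k$ rows.
Dudek, Pikhurko, and Thomason proved that there is an $\F$-saturated matrix
with $n$ rows and only $O(n^{k-1})$ columns. We give a short proof of their
theorem. For every $\F$ we write down a small $\F$-free matrix by the same
rule, and a dimension count shows that only $O(n^{k-1})$ columns can be
added to it.
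\end{abstract}

\section{Introduction}

We begin with notation, which mostly follows~\cite{dpt}. All matrices have
entries $0$ and $1$. The number of columns of $M$ is $e(M)$, and $M$ is
\emph{simple} if its columns are distinct. A \emph{$k$-column} is a column
with $k$ entries, and its \emph{weight} is the number of ones in it. For
$Y\subseteq[n]=\{1,\dots,n\}$, the $n$-column $\chi_Y$ has its ones exactly
in the rows indexed by~$Y$. We write $M(X,)$ for the matrix formed by the
rows of $M$ indexed by $X$, taken in increasing order, and similarly $C(X)$
for a column~$C$. Placing two matrices side by side gives $[M_1,M_2]$.

A matrix $M$ \emph{contains} $F$ if $F$ can be obtained from $M$ by deleting
and permuting rows and columns. It is \emph{$\F$-free} if it contains no
member of the family $\F$. It is \emph{$\F$-saturated} if it is simple and
$\F$-free, and ceases to be $\F$-free when any new column is added. The
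smallest and the largest number of columns in an $\F$-saturated matrix with
$n$ rows are denoted by $\sat(n,\F)$ and $\forb(n,\F)$. To exclude
degenerate cases, we always take $\F$ to be non-empty and its members to
have at least one row and one column. They may have repeated columns.

The function $\forb$ has a large literature, surveyed by Anstee and
Sali~\cite{survey}. The only result from it that we use without proof is the
classical one of Vapnik and Chervonenkis~\cite{vc}, Perles and
Shelah~\cite{shelah}, and Sauer~\cite{sauer}: if $K_k$ is the matrix made up
of all $2^k$ different $k$-columns, then
\begin{equation}\label{eq:sauer}
 \forb(n,K_k)=f(n,k-1),\qquad\text{where}\quad
 f(n,k-1)=\sum_{i=0}^{k-1}\binom ni.
\end{equation}

Saturation problems go back to the work of Erd\H os, Hajnal, and
Moon~\cite{ehm} on graphs. Pikhurko~\cite{pikhurko} showed that the
saturation function of a finite family of $k$-uniform hypergraphs is
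$O(n^{k-1})$. The matrix problem was introduced by Dudek, Pikhurko, and
Thomason~\cite{dpt}, whose main theorem is that $\sat(n,\F)=O(n^{k-1})$ for
every family $\F$ of $k$-row matrices.

Their proof, the only one we know of, constructs a small $\F$-free matrix
and then completes it arbitrarily to a saturated one. The construction rests
on an approximate design defined by congruences modulo $n$. One has to
estimate the defect of this design, count the $k$-sets of rows which the
defect spoils, and extract many disjoint copies of $K_k$ from the added
columns. For some families this starting matrix is too large, and a second
construction reduces them to the first case through an auxiliary forbidden
family.

We keep the plan of completing a small matrix, but we bound the added
columns by a polynomial argument of Anstee, Fleming, F\"uredi, and
Sali~\cite{affs}. Much less is then required of the starting matrix. It
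depends only on $k+1$ multiplicities read off from $\F$, and neither a design
nor an auxiliary family is needed. In~\S\ref{sec:count} we give the
polynomial argument in full, and in~\S\ref{sec:main} we prove the theorem.

\section{Counting Columns}\label{sec:count}

By~\eqref{eq:sauer}, a simple matrix has $O(n^{k-1})$ columns if some
$k$-column is missing on every $k$ rows. The next lemma says that two rare
columns are as good as a missing one. The idea of its proof is taken
from~\cite{affs}.

\begin{lemma}\label{lm:rare}
Let $N$ be a simple matrix with $n$ rows. Suppose that for every $k$-set
$X\subseteq[n]$ at least one of the following holds:
\begin{itemize}
\item[\rm(a)] some $k$-column does not occur in $N(X,)$;
\item[\rm(b)] two different $k$-columns occur at most $t$ times each in
$N(X,)$.
\end{itemize}
Then $e(N)\le(2t+1)f(n,k-1)$.
\end{lemma}

\begin{proof}
For each $X=\{x_1<\dots<x_k\}$ satisfying (b), take two such columns $P$ and
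$Q$ and define the real polynomial
$$
 g_X(z_1,\dots,z_n)=\prod_{i=1}^k\bigl(z_{x_i}+P(i)-1\bigr)
                   -\prod_{i=1}^k\bigl(z_{x_i}+Q(i)-1\bigr).
$$
At an $n$-column $C$, the first product is non-zero exactly when $C(X)=P$,
and the second exactly when $C(X)=Q$. So $g_X(C)\ne0$ if and only if
$C(X)\in\{P,Q\}$, which holds for at most $2t$ columns of $N$.

The terms of degree $k$ cancel, so the $g_X$ lie in the space of multilinear
polynomials of degree less than $k$. This space has dimension $f(n,k-1)$, so
we can choose at most $f(n,k-1)$ of the $g_X$ which span all of them. Delete
every column of $N$ at which a chosen polynomial is non-zero; there are at
most $2tf(n,k-1)$ such columns. Every $g_X$ vanishes at all the remaining
columns, so now every $X$ satisfies~(a). By~\eqref{eq:sauer}, at most
$f(n,k-1)$ columns remain.
\end{proof}

\section{Forbidding Arbitrary Families}\label{sec:main}

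We can now prove the main theorem of~\cite{dpt}. As observed there, its
exponent is best possible: if we forbid the single column of $k$ ones, then
a saturated matrix consists of all $f(n,k-1)$ columns of weight less
than~$k$.

\begin{theorem}[Dudek, Pikhurko, and Thomason]\label{th:main}
If $\F$ is a finite or infinite family of matrices with $k$ rows, then
$\sat(n,\F)=O(n^{k-1})$.
\end{theorem}

\begin{proof}
We may assume that $\F$ is closed under permutations of rows. For each
$k$-column $P$, choose a matrix $F_P\in\F$ in which $P$ occurs as few times
as possible. This number of occurrences depends only on the weight $j$ of
$P$; call it $c_j$. Let $t=\max_P e(F_P)$, so that $0\le c_j\le t$ for
all~$j$.

Let $n\ge 2t+k$ and $R=\{t+1,\dots,n-t\}$. Let $M'$ be the matrix, possibly
with no columns, which consists of
\begin{align*}
 &\chi_{[i]\cup A}&&\text{for $A\subseteq R$, \ $|A|<k$, \ $1\le i<c_{|A|}$,}\\
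 &\chi_{[n-i]}    &&\text{for $1\le i<c_k$.}
\end{align*}
Here $[i]$ is always disjoint from $R$, while $[n-i]$ contains $R$ and
$|R|\ge k$. Hence $M'$ is simple, and $e(M')\le tf(n,k-1)+t$.

\medskip
\noindent\emph{Claim.} The matrix $M'$ is $\F$-free.

\medskip
\noindent\emph{Proof of Claim.} If no non-empty $A$ is used in $M'$, then
$M'$ has either no columns or fewer than $c_0+c_k$ columns. This is too few,
since every member of $\F$ has at least $c_0$ all-zero and $c_k$ all-one
columns.

Otherwise let $l$ be the largest size of a set $A$ that is used, so that
$0<l<k$. Let $P$ consist of $k-l$ zeros followed by $l$ ones, and take any
$k$-set $X\subseteq[n]$. No column $\chi_{[n-i]}$ restricts to $P$ on $X$,
because it has no zero above a one. If $\chi_{[i]\cup A}$ restricts to $P$
on $X$, then $\min X>i$. So $A$ contains the last $l$ elements of $X$, and
by the choice of $l$ it contains nothing else. Thus $X$ determines $A$, and
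$P$ occurs at most $c_l-1$ times in $M'(X,)$. But $P$ occurs at least $c_l$
times in every member of $\F$, in whatever order its rows are
taken.\qed

\medskip
Extend $M'$ in any way to an $\F$-saturated matrix $M=[M',N]$. We show that
every $k$-set $X\subseteq R$ satisfies (a) or (b) of Lemma~\ref{lm:rare}
for~$N$. If not, then some $k$-column $P$, of weight $j$ say, occurs in
$N(X,)$ at least once, and every other $k$-column occurs there more than $t$
times. Also, $P$ occurs at least $c_j-1$ times in $M'(X,)$. Indeed, if $j<k$
we use the columns $\chi_{[i]\cup A}$, where $A\subseteq X$ marks the ones
of $P$, and if $j=k$ we use the columns $\chi_{[n-i]}$. So $M(X,)$ has at
least $c_j$ copies of $P$ and at least $t$ copies of every other $k$-column.
Therefore it contains $F_P$, a contradiction.

Finally, group the columns of $N$ according to their entries in the $2t$
rows outside~$R$. Each of the at most $4^t$ groups, restricted to $R$, is a
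simple matrix, and it inherits (a) or (b) for every $k$-set $X\subseteq R$.
Applying Lemma~\ref{lm:rare} to each group, we obtain
$$
 \sat(n,\F)\le e(M')+e(N)\le t+\bigl(t+4^t(2t+1)\bigr)f(n,k-1)=O(n^{k-1}).
 \qedhere
$$
\end{proof}

\begin{remark}
If $c_j\le1$ for all $j$, then $M'$ has no columns. The proof then applies
to every $\F$-saturated matrix and gives $\forb(n,\F)=O(n^{k-1})$. For a
single forbidden matrix this is the bound of Anstee, Fleming, F\"uredi, and
Sali~\cite{affs}. In general, $M'$ supplies in advance all but one of the
$c_j$ copies of each column of weight $j$, so that their argument applies to
the added columns. The use of a bounded number of rows to tell copies of a
column apart also appears in the second construction of~\cite{dpt}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{affs}
R.~Anstee, B.~Fleming, Z.~F\"uredi, and A.~Sali, \emph{Color critical
hypergraphs and forbidden configurations}, EuroComb 2005, Discrete Math.
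Theor. Comput. Sci. Proc. \textbf{AE} (2005), 117--122.

\bibitem{survey}
R.~P. Anstee and A.~Sali, \emph{A survey of forbidden configuration
results}, Electron. J. Combin., Dynamic Survey DS20 (2025).

\bibitem{dpt}
A.~Dudek, O.~Pikhurko, and A.~Thomason, \emph{On minimum saturated
matrices}, Graphs Combin. \textbf{29} (2013), 1269--1286; arXiv:0909.1970.

\bibitem{ehm}
P.~Erd\H os, A.~Hajnal, and J.~W. Moon, \emph{A problem in graph theory},
Amer. Math. Monthly \textbf{71} (1964), 1107--1110.

\bibitem{pikhurko}
O.~Pikhurko, \emph{The minimum size of saturated hypergraphs}, Combin.
Probab. Comput. \textbf{8} (1999), 483--492.

\bibitem{sauer}
N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory
Ser.~A \textbf{13} (1972), 145--147.

\bibitem{shelah}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and
theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972),
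247--261.

\bibitem{vc}
V.~N. Vapnik and A.~Ya. Chervonenkis, \emph{On the uniform convergence of
relative frequencies of events to their probabilities}, Theory Probab. Appl.
\textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
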